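\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\hP}{\widehat\Phi}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Refinable vectors with Pisot dilations}
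\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C40, 11R06; Secondary 28A80, 42A38, 52C23}
\keywords{Refinement equation, Pisot number, multiresolution analysis,
self-similar measure.}

\begin{abstract}
We consider refinement equations whose dilation is a Pisot number $\beta$ of
degree $d\ge2$ and whose translations lie in $\Q(\beta)$. We prove that a
nonzero compactly supported solution whose Fourier transform vanishes at
infinity has at least $d$ components. In particular, no such scalar solution is
integrable, as conjectured by Lawton. We also construct solutions with exactly
$d$ components and any prescribed finite smoothness. The lower bound extends to
matrix dilations and gives a singularity test for self-similar measures with
unequal contraction ratios.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The classical construction of a wavelet basis on the real line starts from one
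refinable function, an integer dilation and the lattice of integer translations
(see, e.g., \cite{Me}). The study of quasicrystals suggested replacing the
lattice by a self-similar aperiodic set. In the basic examples the dilation is
an irrational Pisot number $\beta$, and the translations belong to $\Q(\beta)$.
Haar and spline systems of this kind were constructed in \cite{GP}, \cite{ABG}.
They use several scaling functions, so one is led to the equation
\begin{equation}
\label{ref1}
\Phi(x)=|\beta|\sum_{\ell\in\Q(\beta)}a_\ell\,\Phi(\beta x-\ell),
\qquad \Phi=(\phi_1,\dots,\phi_r)^T,
\end{equation}
where the $a_\ell$ are complex $r\times r$ matrices and the sum is finite. The
question is how small $r$ can be if $\Phi$ is a nonzero, compactly supported and
integrable vector.

For $r=1$ the known results are negative. P.~Erd\H os~\cite{Er} proved that the
Fourier transform of a Bernoulli convolution with such a dilation does not
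vanish at infinity. Singularity of more general self-similar measures was
established by K.-S.~Lau, S.-M.~Ngai and H.~Rao~\cite{LNR}. X.-R.~Dai,
D.-J.~Feng and Y.~Wang~\cite{DFW} extended the theorem of Erd\H os to scalar
equations with integer translations. They also showed that some restriction on
the translations is needed, since every dilation admits smooth solutions if
arbitrary real translations are allowed. W.~Lawton~\cite{L1}, \cite{L2}
conjectured that the nonexistence theorem remains true for translations in
$\Z[\beta]$, which is the case arising on quasicrystals. He gave
number-theoretic evidence for this, and he constructed integrable vector
solutions.

A related problem concerns self-similar measures. J.~Br\'emont~\cite{Br} and
P.~Varj\'u and H.~Yu~\cite{VY} showed that the Fourier transform of a nonatomic
self-similar measure on $\R$ with positive ratios can fail to vanish at infinity
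only in the following situation: up to an affine change of variable, the ratios
are powers of $\beta^{-1}$ for a Pisot number $\beta$, and the translations lie
in $\Q(\beta)$. In this situation the transform does fail to vanish for most
weights, but there are absolutely continuous exceptions~\cite{Br}. Homogeneous
self-affine measures, which correspond to $r=1$ and nonnegative coefficients,
are the subject of the recent paper of D.-J.~Feng and T.-H.~Yi~\cite{FY}, and we
claim no priority in that special case.

We prove Lawton's conjecture and determine the least possible $r$ for every Pisot
number: it is the degree of $\beta$. The lower bound (Theorem~\ref{main},
Corollary~\ref{lawton}) holds for arbitrary complex coefficients, requires no
stability or normalization of $\Phi$, and extends to matrix dilations. On the
line it is attained by vectors of any finite smoothness (Theorem~\ref{smooth}).
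It follows that a self-similar measure with ratios $\beta^{-n_k}$ and
translations in $\Q(\beta)$ is singular for \emph{all} weights whenever
$\max n_k<\deg\beta$ (Theorem~\ref{measure}). We do not know of an earlier bound
of this kind for vector equations or for unequal ratios.

The method has a parallel in the work of S.~Albeverio, S.~Evdokimov and
M.~Skopina~\cite{AES} on $p$-adic multiresolution analyses. Their translation
set $\Z[1/p]\cap[0,1)$ is not a group. Like a quasicrystal, it is cut out of a
lattice by a strip, in their case in $\Q_p\times\R$. They show that refinability
forces the Fourier transform to vanish at so many frequencies that the
translates outnumber the remaining conditions. This produces \emph{finite}
linear relations between translates \cite[Theorems 3.7, 3.8]{AES}.
Theorem~\ref{count} below uses a similar count for quasicrystals, and
together with Proposition~\ref{dual} it already settles the scalar case. For
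vectors, the finite relations define a vector bundle on an open subset of an
algebraic torus, and the degree of $\beta$ enters through the dimension of the
set where this bundle degenerates.

Three further ingredients have antecedents elsewhere. The dual vectors of
Section~\ref{s3} play the role of the Rauzy fractals of a
substitution~\cite{Ra}. The comparison of volume with boundary in
Theorem~\ref{count} is familiar from Garden of Eden theorems. The intersection
argument in Theorem~\ref{main} is in the spirit of the bound of
G.~Faltings~\cite{Fa} on the codimension of the nonfree locus of a module.

Let us fix the notation. A \emph{Pisot number} is a real algebraic integer
$\beta$ with $|\beta|>1$ whose other conjugates lie in the open unit disc;
negative values are allowed. We put $e(t)=e^{2\pi it}$ and
$\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. By the Paley--Wiener--Schwartz
theorem, the Fourier transforms of compactly supported distributions are
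exactly the entire functions $g$ with
\begin{equation}
\label{pws}
|g(z)|\le c\,(1+|z|)^c\,e^{c|\Im z|}
\end{equation}
for some $c>0$.

Algebraic sets are taken over $\C$. We use two standard facts about dimension
(see \cite[Chapter I]{Ha}). If an irreducible variety of dimension $a$ is cut by
$b$ equations, then each component of the resulting set has dimension at least
$a-b$. If two irreducible subvarieties of $(\C^\times)^d$ have dimensions $a$
and $b$, then each component of their intersection has dimension at least
$a+b-d$. We also need the following theorem of M.~Laurent~\cite{La}: \emph{the
Zariski closure of any subset of a finitely generated subgroup of
$(\C^\times)^d$ is a finite union of cosets of subtori.}

\section{Pisot modules}
\label{s2}

Let $A$ be a real $n\times n$ matrix whose eigenvalues have modulus greater
than~$1$.

\begin{definition}
\label{def}
A subgroup $L\subset\R^n$ with $AL\subset L$ is called a \emph{Pisot module} for
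$A$ if there are $m\ge1$, an injective homomorphism $\ell\mapsto\ell'$ from $L$
to $\R^m$, and an invertible real $m\times m$ matrix $A'$ such that

(a) $\Lambda=\{(\ell,\ell'):\ \ell\in L\}$ is a lattice in $\R^n\times\R^m$;

(b) $(A\ell)'=A'\ell'$ for all $\ell\in L$;

(c) the eigenvalues of $A'$ have modulus less than $1$.
\end{definition}

Such a group is free of rank $d=n+m$. The map $A\oplus A'$ has an integer matrix
in a basis of $\Lambda$, so the eigenvalues of $A$ are algebraic integers. Set
$$
\delta(A)=\min\{\deg(\theta^t):\ \theta\ \text{is an eigenvalue of}\ A,\
t=1,2,\dots\}.
$$
Then $2\le\delta(A)\le d$. Indeed, if $\theta^t$ were rational, we would have
$A^t\ell=\theta^t\ell$ for some nonzero $\ell\in L$. Then (b) and (c) would give
$\ell'=0$, which is impossible.

\begin{example}
\label{ex1}
Let $\beta$ be a Pisot number of degree $d\ge2$, and let $n=1$, $A=\beta$. Any
finite subset of $\Q(\beta)$ lies in a nonzero finitely generated
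$\Z[\beta]$-module $L\subset\Q(\beta)$. Let $\ell'\in\R^{d-1}$ consist of the
images of $\ell$ under the nonidentical embeddings of $\Q(\beta)$, one from each
complex conjugate pair. Then $L$ is a Pisot module. Only the identical embedding
fixes $\beta^t$, because the others send it into the unit disc. Hence
$\delta(\beta)=d$.
\end{example}

From now on $L$ is a Pisot module for $A$, and $B=A^T$, $B'=(A')^T$. The dual
lattice
$$
\Lambda^*=\{(\lambda,\lambda')\in\R^n\times\R^m:\
\ell\cdot\lambda+\ell'\cdot\lambda'\in\Z\ \ \forall\ell\in L\}
$$
is mapped into itself by $B\oplus B'$. If $(\lambda,\lambda')\in\Lambda^*$ is
nonzero, then $\lambda\ne0$, since otherwise the nonzero lattice points
$(0,(B')^k\lambda')$ would tend to the origin.

Consider the algebraic torus $G=\operatorname{Hom}(L,\C^\times)\cong
(\C^\times)^d$ with unit $\one$. Its ring $\cR$ of regular functions consists of
the finite sums $P(p)=\sum_\ell c_\ell\,p(\ell)$. The endomorphism
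$\sigma p=p\circ A$ of $G$ is a finite covering. Define $u:\C^n\to G$ and
$s:\C^m\to G$ by
$$
u(\xi)(\ell)=e(-\ell\cdot\xi),\qquad s(z)(\ell)=e(\ell'\cdot z).
$$
Then
\begin{equation}
\label{us}
u(B\xi)=\sigma u(\xi),\qquad s(B'z)=\sigma s(z),\qquad
u(\lambda)=s(\lambda')\quad\forall(\lambda,\lambda')\in\Lambda^*.
\end{equation}
Distinct exponentials are linearly independent. Hence for nonzero $P\in\cR$
neither of the entire functions $P\circ u$, $P\circ s$ vanishes identically.

The ring $\cR$ acts on compactly supported distributions on $\R^n$ by
$Pf=\sum_\ell c_\ell f(\cdot-\ell)$, that is,
$\widehat{Pf}=(P\circ u)\widehat f$. So $f_1,\dots,f_q$ are linearly independent
over $\cR$ if and only if there is no nontrivial finite linear relation between
their translates by elements of $L$. A single nonzero distribution always has
this property.

\begin{theorem}
\label{count}
Let $f_1,\dots,f_q$ be compactly supported distributions on $\R^n$ that are
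linearly independent over $\cR$. Let $\eta_1,\dots,\eta_q$ be compactly
supported distributions on $\R^m$ such that
\begin{equation}
\label{van}
\sum_{i=1}^q\widehat\eta_i(\lambda')\widehat f_i(\lambda)=0
\qquad\forall(\lambda,\lambda')\in\Lambda^*\setminus\{0\}.
\end{equation}
Then $\eta_1=\dots=\eta_q=0$.
\end{theorem}

\begin{proof}
Suppose that $\eta_1\ne0$. Replacing every $\eta_i$ by its partial derivative in
the first variable, we keep $\eta_1\ne0$ and obtain~(\ref{van}) at the origin as
well. Then all Fourier coefficients of the $\Lambda$-periodic distribution
$\sum_{\ell\in L}\sum_if_i(x-\ell)\eta_i(x'-\ell')$ vanish, so this distribution
is zero. Applying it to a function $g\in C_c^\infty(\R^m)$ of the variable $x'$,
we get
\begin{equation}
\label{rel}
\sum_{\ell\in L}\sum_{i=1}^qc_i^g(\ell)f_i(\cdot-\ell)=0,\qquad
c_i^g(\ell)=\langle\eta_i(\cdot-\ell'),g\rangle,
\end{equation}
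where the sum is locally finite.

Let all $f_i$ and $\eta_i$ be supported in the balls of radius $\rho$ about the
origin. We consider only those $g$ that are supported in the open ball of radius
$\rho+2$. For them, $c_i^g(\ell)=0$ unless $|\ell'|\le2\rho+2$. For large $N$
set
\begin{align*}
S_N&=\{\ell\in L:\ |\ell|\le N,\ |\ell'|\le1\},\\
T_N&=\{\ell\in L:\ N<|\ell|\le N+2\rho+1,\ |\ell'|\le2\rho+2\}.
\end{align*}
Since $\Lambda$ is a lattice, $\#T_N=O(N^{n-1})$. On the other hand,
$\#S_N\ge cN^n$ with $c>0$. Indeed, by averaging, some translate of $\Lambda$
has at least $cN^n$ points in the set $\{|x|\le N/2,\ |x'|\le1/2\}$, and we may
subtract one of these points from all of them. Fix $N$ with $\#S_N>q\,\#T_N$.

The distributions $\eta_1(\cdot-\ell')$, $\ell\in S_N$, are distinct translates
of a nonzero compactly supported distribution, so they are linearly independent.
They are supported in the ball of radius $\rho+1$. Hence the linear map
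$g\mapsto(c_1^g(\ell))_{\ell\in S_N}$ has rank $\#S_N$. The map
$g\mapsto(c_i^g(\ell))_{1\le i\le q,\,\ell\in T_N}$ has smaller rank. So there
is a function $g$ such that all $c_i^g$ vanish on $T_N$, while $c_1^g$ does not
vanish identically on $S_N$.

For this $g$ the sum~(\ref{rel}) splits into the terms with $|\ell|\le N$ and
the terms with $|\ell|>N+2\rho+1$. The two parts have disjoint supports, so each
of them is zero. The first part is a nontrivial finite relation between
translates of $f_1,\dots,f_q$, which contradicts the assumption.
\end{proof}

The number $\delta(A)$ will enter through the next lemma. Statements of this
type are well-known consequences of Laurent's theorem; we include the proof.

\begin{lemma}
\label{inv}
Let $Z\ne G$ be a nonempty algebraic subset of $G$ with $\sigma Z\subset Z$.
Then $\dim Z\le d-\delta(A)$.
\end{lemma}

\begin{proof}
Since $\sigma$ is a finite map, it takes each component of $Z$ of maximal
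dimension onto another such component. So one of these components, say $C$,
satisfies $\tau C=C$, where $\tau=\sigma^t$ for some $t\ge1$. We first show that
$C$ is a coset of a subtorus.

Let $x\in C$. The orbit $\{\tau^jx:\ j\ge0\}$ lies in a finitely generated
subgroup of $G$. By Laurent's theorem its Zariski closure is a finite union of
cosets of subtori. As above, some component $yH\subset C$ of this closure is
mapped onto itself by a power $\tau^a$. This component contains a point of the
orbit. We have $\tau^aH=H$ and $\tau^a(y)y^{-1}\in H$. No eigenvalue of
$A\oplus A'$ has modulus $1$, so the endomorphism $p\mapsto\tau^a(p)p^{-1}$ of
$G/H$ has finite kernel. Thus $yH$ is a torsion point of $G/H$.

There are only countably many such torsion cosets. We have shown that $C$ is
covered by countably many algebraic sets $\tau^{-j}C'$, where $C'\subset C$ is a
torsion coset. An irreducible complex variety is not a countable union of proper
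algebraic subsets. Hence $C\subset\tau^{-j}C'$ for some $j$ and $C'$, and
$C=\tau^jC\subset C'\subset C$.

So $C$ is a coset of a subtorus $H\ne G$, and $\tau H=H$. The group
$$
L_1=\{\ell\in L:\ p(\ell)=1\ \ \forall p\in H\}
$$
has rank $d-\dim Z\ge1$, and $A^tL_1\subset L_1$. The characteristic polynomial
of $A^t$ on $L_1$ has integer coefficients and annihilates $A^t$ on the real
span of $L_1$ in $\R^n$. Therefore one of its roots is an eigenvalue of $A^t$,
which gives $\delta(A)\le d-\dim Z$.
\end{proof}

\section{Refinable vectors}
\label{s3}

A vector $\Phi=(\phi_1,\dots,\phi_r)^T$ of compactly supported distributions on
$\R^n$ is called \emph{refinable} if
$$
\Phi(x)=|\det A|\sum_{\ell\in L}a_\ell\,\Phi(Ax-\ell),
$$
where the $a_\ell$ are complex $r\times r$ matrices and the sum is finite. In
terms of the \emph{mask} $M(p)=\sum_\ell a_\ell\,p(\ell)$, $p\in G$, this means
that
\begin{equation}
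\label{ref}
\hP(B\xi)=M(u(\xi))\hP(\xi).
\end{equation}
We write $M_k(p)=M(\sigma^{k-1}p)\cdots M(\sigma p)M(p)$ and $M_0=I$. Throughout
this section $\Phi$ is a nonzero refinable vector.

Let $\Psi$ be the nonzero homogeneous term of least degree in the Taylor series
of $\hP$ at the origin, and let $h\ge0$ be its degree. Choose $\xi_0\in\R^n$
with $\Psi(\xi_0)\ne0$ and set
\begin{equation}
\label{v}
v_0=\Psi(\xi_0)=\lim_{t\to0}t^{-h}\hP(t\xi_0).
\end{equation}
In the usual case $\hP(0)\ne0$ we simply have $v_0=\hP(0)$.

\begin{lemma}
\label{nodecay}
The sequence $M(\one)^kv_0$ does not tend to zero.
\end{lemma}

\begin{proof}
Comparing the terms of degree $h$ in~(\ref{ref}), we get
$\Psi(B\xi)=M(\one)\Psi(\xi)$, whence $M(\one)^kv_0=\Psi(B^k\xi_0)$. The
eigenvalues of the operator $P\mapsto P\circ B$ on homogeneous polynomials of
degree $h$ are products of $h$ eigenvalues of $B$. So each coordinate of
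$\Psi(B^k\xi_0)$ has the form $\sum_j\pi_j(k)\mu_j^k$ with polynomials $\pi_j$
and $|\mu_j|\ge1$. Such a sequence tends to zero only if it is identically zero,
whereas $v_0\ne0$.
\end{proof}

Let $\cY$ be the space of row vectors $y=(y_1,\dots,y_r)$ of entire functions on
$\C^m$ that satisfy an estimate~(\ref{pws}) and the equations
\begin{equation}
\label{Y}
y(\lambda')\hP(\lambda)=0\qquad
\forall(\lambda,\lambda')\in\Lambda^*\setminus\{0\}.
\end{equation}
We call them \emph{dual vectors}. The following proposition is the only place
where the decay of $\hP$ is used.

\begin{proposition}
\label{dual}
Suppose that $\hP(\xi)\to0$ as $\xi\to\infty$ in $\R^n$. Then for every $k\ge0$
there is $y\in\cY$ such that $y(0)M(\one)^kv_0\ne0$.
\end{proposition}

\begin{proof}
Choose a Euclidean norm on $\R^m$ in which $\|B'\|=\theta<1$, and extend it to a
Hermitian norm on $\C^m$. On the Banach space of bounded holomorphic row vectors
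in the unit ball of $\C^m$ consider the operator
$$
(\cL y)(z)=y(B'z)M(s(z)).
$$
It is compact by Montel's theorem. So the space is a direct sum of two closed
invariant subspaces $\cN$ and $\cN_0$, where $\cN$ has finite dimension, all
eigenvalues of $\cL$ on $\cN$ have modulus at least $1$, and the spectral radius
of $\cL$ on $\cN_0$ is less than $1$.

Let us check that $\cN\subset\cY$. Let $Y$ be a matrix whose rows form a basis
of $\cN$. Then $Y(B'z)M(s(z))=KY(z)$, where $K$ is a constant matrix with no
eigenvalues in the open unit disc. By~(\ref{us}), iteration gives
\begin{equation}
\label{iter}
Y(z)=K^{-j}\,Y((B')^jz)\,M_j(s(z)),\qquad j\ge0.
\end{equation}
This formula extends $Y$ to an entire function, for which it remains valid. We
have $\|M(s(z))\|\le c\,e^{c\|\Im z\|}$ and
$\|\Im(B')^iz\|\le\theta^i\|\Im z\|$. Take in~(\ref{iter}) the least $j$ with
$\|(B')^jz\|\le1/2$. Since $j=O(\log(2+\|z\|))$, we obtain an
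estimate~(\ref{pws}) for $Y$.

Now let $(\lambda,\lambda')\in\Lambda^*\setminus\{0\}$, so that $\lambda\ne0$.
By (\ref{iter}), (\ref{us}) and (\ref{ref}),
$$
K^jY(\lambda')\hP(\lambda)=Y((B')^j\lambda')\,M_j(u(\lambda))\,\hP(\lambda)
=Y((B')^j\lambda')\,\hP(B^j\lambda)\to0\qquad(j\to\infty).
$$
As $K$ has no eigenvalues in the open unit disc, $Y(\lambda')\hP(\lambda)=0$.
Thus $\cN\subset\cY$.

Finally, put $v=M(\one)^kv_0$ and assume that $y(0)v=0$ for all $y\in\cN$. Write
an arbitrary constant row $w$ as $y+y_0$ with $y\in\cN$, $y_0\in\cN_0$. Then
$$
wM(\one)^jv=(\cL^jw)(0)\,v=(\cL^jy_0)(0)\,v\to0\qquad(j\to\infty),
$$
contrary to Lemma~\ref{nodecay}.
\end{proof}

For $r=1$, Theorem~\ref{count} says that $\cY=\{0\}$, and so $\hP$ cannot vanish
at infinity. For $r>1$ we have to take into account the finite relations between
translates of the components of $\Phi$.

Renumber the components so that $\phi_1,\dots,\phi_q$ is a maximal subfamily
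that is linearly independent over $\cR$, and put $F=(\phi_1,\dots,\phi_q)^T$.
Here $1\le q\le r$. By maximality, there are a nonzero $\Delta\in\cR$ and an
$(r-q)\times q$ matrix $Q_1$ over $\cR$ such that
\begin{equation}
\label{Q}
\Delta(u(\xi))\hP(\xi)=Q(u(\xi))\widehat F(\xi),\qquad
Q=\begin{pmatrix}\Delta I_q\\ Q_1\end{pmatrix}.
\end{equation}
Let $G^\circ=\{p\in G:\ \Delta(p)\ne0\}$. For $p\in G^\circ$ denote by
$E_p\subset\C^r$ the column space of $Q(p)$. Its dimension is $q$.

\begin{lemma}
\label{bundle}
The spaces $E_p$ have the following properties:

{\rm(a)} $\hP(\xi)\in E_{u(\xi)}$ whenever $u(\xi)\in G^\circ$;

{\rm(b)} $y(z)E_{s(z)}=0$ whenever $y\in\cY$ and $s(z)\in G^\circ$;

{\rm(c)} $M(p)E_p\subset E_{\sigma p}$ whenever $p,\sigma p\in G^\circ$.
\end{lemma}

\begin{proof}
Property (a) follows from~(\ref{Q}). The entries of the row $y(z)Q(s(z))$
satisfy an estimate~(\ref{pws}), so they are Fourier transforms of compactly
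supported distributions. By (\ref{us}), (\ref{Q}) and (\ref{Y}), for
$(\lambda,\lambda')\in\Lambda^*\setminus\{0\}$ we have
$$
y(\lambda')Q(s(\lambda'))\widehat F(\lambda)
=\Delta(u(\lambda))\,y(\lambda')\hP(\lambda)=0.
$$
Theorem~\ref{count} gives $y(z)Q(s(z))\equiv0$, which proves (b).

Property (c) is trivial if $q=r$. Otherwise let
$W=(-Q_1\ \ \Delta I_{r-q})$. Then $WQ=0$, and $\ker W(p)=E_p$ for
$p\in G^\circ$. By (a) and continuity, $W(u(\xi))\hP(\xi)\equiv0$. Hence
$$
W(\sigma u(\xi))\,M(u(\xi))\,Q(u(\xi))\,\widehat F(\xi)
=\Delta(u(\xi))\,W(u(B\xi))\,\hP(B\xi)\equiv0.
$$
The components of $F$ are independent over $\cR$, so
$W(\sigma p)M(p)Q(p)=0$ for all $p\in G$. This yields (c).
\end{proof}

Consider two vector bundles over $G^\circ$, one of columns and one of rows:
$$
\cE^\circ=\{(p,v):\ p\in G^\circ,\ v\in E_p\},\qquad
\cF^\circ=\{(p,w):\ p\in G^\circ,\ wE_p=0\}.
$$
Let $\cE$ and $\cF$ be their closures in $G\times\C^r$. The Zariski closure and
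the usual closure coincide here. Both sets are irreducible, and
\begin{equation}
\label{dim}
\dim\cE=d+q,\qquad\dim\cF=d+r-q.
\end{equation}

\begin{lemma}
\label{closure}
The varieties $\cE$ and $\cF$ have the following properties:

{\rm(a)} $(\one,v_0)\in\cE$, and $(\one,y(0))\in\cF$ for every $y\in\cY$;

{\rm(b)} if $(p,v)\in\cE$, then $(\sigma p,M(p)v)\in\cE$;

{\rm(c)} if $(\sigma p,w)\in\cF$, then $(p,wM(p))\in\cF$;

{\rm(d)} if $(p,v)\in\cE$, $(p,w)\in\cF$ and $wv\ne0$, then $\Delta(p)=0$.
\end{lemma}

\begin{proof}
The functions $\Delta\circ u$ and $\Delta\circ s$ are nonzero on dense sets. By
Lemma~\ref{bundle}(a),(b) and continuity, $(u(\xi),c\hP(\xi))\in\cE$ and
$(s(z),y(z))\in\cF$ for all $\xi$, $z$ and $c\in\C$. Together with~(\ref{v})
this gives (a).

The part of $\cE^\circ$ that lies over $G^\circ\cap\sigma^{-1}G^\circ$ is dense
in $\cE$. So (b) follows from Lemma~\ref{bundle}(c).

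To prove (c), note that $\sigma(G\setminus G^\circ)$ is a proper algebraic subset
of $G$. Hence $(\sigma p,w)$ is a limit of points $(x_j,w_j)\in\cF^\circ$ with
$x_j\notin\sigma(G\setminus G^\circ)$. Since $\sigma$ is a covering,
$x_j=\sigma p_j$ with $p_j\to p$, and necessarily $p_j\in G^\circ$. By
Lemma~\ref{bundle}(c), $w_jM(p_j)E_{p_j}\subset w_jE_{x_j}=0$. Thus
$(p_j,w_jM(p_j))\in\cF^\circ$, and we pass to the limit.

Property (d) holds because $\cE^\circ$ and $\cF^\circ$ are closed in
$G^\circ\times\C^r$.
\end{proof}

\begin{theorem}
\label{main}
Let $L$ be a Pisot module for $A$, and let $\Phi$ be a nonzero refinable vector
with $r$ components. If $\hP(\xi)\to0$ as $\xi\to\infty$ in $\R^n$, then
$r\ge\delta(A)$.
\end{theorem}

\begin{proof}
Since $\delta(A)\le d$, we may assume that $r<d$. Fix $k\ge0$. By
Proposition~\ref{dual} there is $y\in\cY$ such that the row $w=y(0)$ satisfies
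$wM(\one)^kv_0\ne0$. Consider the algebraic sets
$$
X_1=\{p\in G:\ (p,v_0)\in\cE\},\qquad
X_2=\{p\in G:\ (\sigma^kp,w)\in\cF\}.
$$
Both contain $\one$, by Lemma~\ref{closure}(a). Fixing a vector in $\C^r$ imposes
$r$ equations, and $\sigma^k$ is a local isomorphism. So, by~(\ref{dim}), the
components of $X_1$ have dimension at least $d+q-r$, and those of $X_2$ have
dimension at least $d-q$. Therefore $X_1\cap X_2$ contains an irreducible
variety $C$ through $\one$ with
$$
\dim C\ge(d+q-r)+(d-q)-d=d-r.
$$

The regular function $p\mapsto wM_k(p)v_0$ is nonzero at $\one$, hence on a dense
subset of $C$. Let $p$ belong to this subset, and let $0\le j\le k$. By
Lemma~\ref{closure}(b),(c),
$$
(\sigma^jp,\ M_j(p)v_0)\in\cE,\qquad
(\sigma^jp,\ wM_{k-j}(\sigma^jp))\in\cF.
$$
The product of this row and this column is $wM_k(p)v_0\ne0$. By
Lemma~\ref{closure}(d), $\Delta(\sigma^jp)=0$. It follows that $C$ is contained
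in
$$
Z_k=\{p\in G:\ \Delta(\sigma^jp)=0,\ \ j=0,\dots,k\}.
$$

Thus $Z_k$ is nonempty and $\dim Z_k\ge d-r$ for every $k$. The decreasing
sequence of algebraic sets $Z_k$ stabilizes at a set $Z$, and
$\sigma Z\subset Z$. Moreover, $Z\ne G$ because $\Delta\ne0$. By Lemma~\ref{inv},
$d-r\le\dim Z\le d-\delta(A)$.
\end{proof}

Combining this with Example~\ref{ex1} and the Riemann--Lebesgue lemma, we obtain
the following statement. Its case $r=1$ is Lawton's conjecture.

\begin{corollary}
\label{lawton}
Let $\beta$ be a Pisot number of degree $d$, and let $\Phi$ be a nonzero
compactly supported distributional solution of~(\ref{ref1}) with $r<d$. Then
$\hP$ does not vanish at infinity. In particular, $\Phi$ is not integrable.
\end{corollary}

Since $\delta(A)\ge2$ always holds, Theorem~\ref{main} also rules out integrable
scalar solutions for every Pisot module in every dimension.

\begin{example}
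Let $\alpha$ be a nonreal root of $x^3-x^2-x-1$. The group
$L=\Z[\alpha]\subset\C=\R^2$ is a Pisot module for multiplication by
$\alpha^{-1}$. Here $\delta(A)=3$, since a cubic field has no subfields other
than itself and $\Q$. The characteristic functions of the three pieces of the
Rauzy fractal~\cite{Ra} form an integrable refinable vector. By
Theorem~\ref{main}, no shorter one exists.
\end{example}

\section{Scaling functions and self-similar measures}
\label{s4}

We first return to multiresolution analyses. The translation sets below may be
different for different scaling functions, and no structure is assumed for them.

\begin{theorem}
Let $\beta$ be a Pisot number of degree $d$, let
$\phi_1,\dots,\phi_r\in L^2(\R)$ be compactly supported, $r\ge1$, and let
$\Gamma_1,\dots,\Gamma_r$ be nonempty subsets of $\Q(\beta)$. Suppose that the
functions $\phi_i(\cdot-\gamma)$, $\gamma\in\Gamma_i$, $i=1,\dots,r$, form an
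orthonormal basis of a space $V_0$, and that $V_0$ is contained in
$V_1=\{f(\beta\,\cdot):\ f\in V_0\}$. Then $r\ge d$.
\end{theorem}

\begin{proof}
We have $\langle\phi_i,\phi_i(\cdot-t)\rangle\ne0$ for small $t$, so each
$\Gamma_i$ is uniformly discrete. Choose $\gamma_i\in\Gamma_i$ and expand
$\phi_i(\cdot-\gamma_i)$ in the orthogonal basis
$\{\phi_j(\beta\cdot-\gamma)\}$ of $V_1$. Only finitely many of the basis
functions meet its support, so the expansion is finite. After translation by
$\gamma_i$, these expansions form an equation~(\ref{ref1}). The functions
$\phi_i$ are integrable, and Corollary~\ref{lawton} applies.
\end{proof}

Next we consider measures. Unequal contraction ratios lead to a vector equation,
whose size is the largest exponent.

\begin{theorem}
\label{measure}
Let $L$ be a Pisot module for $A$. Let $f_k(x)=A^{-n_k}x+t_k$, $k=1,\dots,K$,
where the $n_k$ are positive integers and $t_k\in L$. Given positive weights
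$p_k$ with sum $1$, let $\mu$ be the probability measure such that
$\mu=\sum_kp_k\,\mu\circ f_k^{-1}$. If $\max n_k<\delta(A)$, then $\widehat\mu$
does not vanish at infinity, and $\mu$ is singular.

In particular, this holds for every self-similar measure on $\R$ with ratios
$\beta^{-n_k}$ and translations in $\Q(\beta)$, where $\beta$ is a Pisot number
and $\max n_k<\deg\beta$.
\end{theorem}

\begin{proof}
Put $r=\max n_k$, and define compactly supported measures $\phi_1,\dots,\phi_r$
by $\widehat\phi_j(\xi)=\widehat\mu(B^{1-j}\xi)$. The equation for $\mu$ gives
$$
\widehat\phi_1(B\xi)=\sum_kp_k\,e(-At_k\cdot\xi)\,\widehat\phi_{n_k}(\xi),
\qquad
\widehat\phi_j(B\xi)=\widehat\phi_{j-1}(\xi),\quad j=2,\dots,r.
$$
So $\Phi=(\phi_1,\dots,\phi_r)^T$ is refinable. If $\widehat\mu$ vanished at
infinity, so would $\hP$, contrary to Theorem~\ref{main}. Hence $\mu$ is not
absolutely continuous. The absolutely continuous part of $\mu$ satisfies the
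same equation as $\mu$. By uniqueness of the invariant probability measure, this
part is zero.
\end{proof}

\begin{example}
Let $\beta>1$ be the root of $x^d-x^{d-1}-\dots-x-1$, which is a Pisot number of
degree $d$. The interval $[0,1]$ is tiled by intervals of lengths
$\beta^{-1},\dots,\beta^{-d}$. So Lebesgue measure on it is self-similar with
these ratios and with translations in $\Z[\beta]$. By Theorem~\ref{measure},
every self-similar measure with translations in $\Q(\beta)$ that uses only the
ratios $\beta^{-1},\dots,\beta^{-(d-1)}$ is singular, whatever the number of
maps and the weights. Thus the bound on $\max n_k$ cannot be improved for any
$d$.
\end{example}

\section{Construction of smooth refinable vectors}
\label{s5}

We now show that on the line the bound of Corollary~\ref{lawton} is attained for
every Pisot number, and that smoothness requires no additional components. The
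idea is to take $d$ splines whose relations are invariant under $\sigma$ near
the point $\one$. The failure of invariance elsewhere is then corrected by
convolution with a scalar refinable distribution.

\begin{theorem}
\label{smooth}
Let $\beta$ be a Pisot number of degree $d\ge2$, and let $k\ge0$. There is a
compactly supported solution $\Phi\in C^k(\R,\C^d)$ of an equation~(\ref{ref1})
with $r=d$ and translations in $\Z[\beta]$ such that $\hP(0)\ne0$.
\end{theorem}

\begin{proof}
Take $L=\Z[\beta]$ and $h=k+2$. Let $\iota_1,\dots,\iota_d$ be the embeddings of
$\Q(\beta)$ in $\C$, where $\iota_1$ is the inclusion. The formula
$p(\ell)=\exp\sum_jt_j\iota_j(\ell)$ defines holomorphic coordinates
$t_1,\dots,t_d$ on $G$ near $\one$. In these coordinates $\sigma$ multiplies
$t_j$ by $\iota_j(\beta)$, and $u(\xi)=(-2\pi i\xi,0,\dots,0)$.

The completion of the local ring of $G$ at $\one$ is $\C[[t_1,\dots,t_d]]$. Let
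$\fm$ be its maximal ideal, and let $J=(t_1^h,\dots,t_d^h)$. The ideal $J$ is
invariant under composition with $\sigma$, and $\fm^{dh}\subset J$. Choose
$P_1,\dots,P_d\in\cR$ such that
\begin{equation}
\label{P}
P_j-t_j^h\in\fm^{dh+1}\subset\fm J.
\end{equation}
By Nakayama's lemma, the $P_j$ generate $J$. Hence each $P_j\circ\sigma$ belongs
to the ideal generated by $P_1,\dots,P_d$ in the completion. By faithful
flatness, the same is true in the local ring itself. Clearing denominators, we
find $b_0\in\cR$ with $b_0(\one)=1$ and a $d\times d$ matrix $H_0$ over $\cR$
such that
$$
b_0\cdot(P\circ\sigma)=H_0P,\qquad P=(P_1,\dots,P_d)^T.
$$

Next we replace $b_0$ by a multiple of modulus at most $1$ on the unitary
characters. Fix a basis of $L$ and write such a character as
$p=(e(\theta_1),\dots,e(\theta_d))$ with $|\theta_j|\le1/2$. The function
$b_0(p)b_0(p^{-1})$ is even in $\theta$, so its modulus is at most
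$1+c|\theta|^2$. The function $\kappa(p)=\prod_j\cos^2\pi\theta_j$ is the
restriction of an element of $\cR$, and $0\le\kappa\le e^{-\pi^2|\theta|^2}$.
Therefore, for large $N$, the element
$$
b(p)=b_0(p)\,b_0(p^{-1})\,\kappa(p)^N
$$
of $\cR$ satisfies $b(\one)=1$ and $|b(u(\xi))|\le1$ for real $\xi$. Moreover,
\begin{equation}
\label{H}
b\cdot(P\circ\sigma)=HP
\end{equation}
for some matrix $H$ over $\cR$.

The entire function $b\circ u$ has finite exponential type $a$. By the
Phragm\'en--Lindel\"of principle, $|b(u(\xi))|\le e^{a|\Im\xi|}$ for
$\xi\in\C$. So
$$
g(\xi)=\prod_{j=1}^\infty b(u(\beta^{-j}\xi))
$$
is an entire function with $g(0)=1$,
$|g(\xi)|\le e^{a|\Im\xi|/(|\beta|-1)}$ and $g(\beta\xi)=b(u(\xi))g(\xi)$.
Define $\Phi$ by
$$
\hP(\xi)=\xi^{-h}g(\xi)\,P(u(\xi)).
$$
By~(\ref{P}), this function is entire and $\hP(0)=((-2\pi i)^h,0,\dots,0)^T$. It
has exponential type and is $O(|\xi|^{-k-2})$ on the real line. Hence $\Phi$ is
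compactly supported and belongs to $C^k$. Finally, by (\ref{us}) and (\ref{H}),
$$
\hP(\beta\xi)=\beta^{-h}\xi^{-h}g(\xi)\,b(u(\xi))\,P(\sigma u(\xi))
=\beta^{-h}H(u(\xi))\,\hP(\xi).
$$
This is equation~(\ref{ref}) with the mask $\beta^{-h}H$.
\end{proof}

Corollary~\ref{lawton} and Theorem~\ref{smooth}, together with the B-splines in
the case $d=1$, answer the question posed in the introduction.

\begin{theorem}
\label{final}
Let $\beta$ be a Pisot number. The least $r$ for which some
equation~(\ref{ref1}) has a nonzero compactly supported solution in $L^1(\R)$
equals the degree of $\beta$. The same is true if $L^1(\R)$ is replaced by
$C^k(\R)$ for any integer $k\ge0$, or by the class of distributions whose
Fourier transforms vanish at infinity.
\end{theorem}

\begin{remark}
If $\beta>1$ is not a Pisot number, then by a theorem of R.~Salem~\cite{Sa} the
Fourier transform of the Bernoulli convolution with dilation $\beta$ vanishes at
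infinity. So for the last class in Theorem~\ref{final} the least $r$ is now known
for every real $\beta>1$: it is $\deg\beta$ for Pisot numbers and $1$ otherwise.
Our arguments use the finiteness of the mask, and they do not cover the
equations with infinitely many terms that also appear in~\cite{L2}. For $n\ge2$
we do not claim that the bound $\delta(A)$ is always attained.
\end{remark}

\end{document}
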